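\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,top=2.5cm,bottom=2cm,left=2cm,right=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\haus}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm d}
\newcommand{\dist}{\mathrm d}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\riem}{\mathrm{Riem}}
\newcommand{\sff}{\mathrm{II}}
\newcommand{\RCD}{\mathsf{RCD}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inj}{inj}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title[A short proof of uniqueness on average]{A short proof of uniqueness on average for large isoperimetric sets under nonnegative Ricci curvature}
\author{Claude}
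\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a complete Riemannian manifold, other than $\R^n$, whose Ricci curvature is nonnegative, whose volume growth is Euclidean, and whose curvature tensor decays quadratically. Antonelli, Pozzetta and Semola proved that, for all volumes in a set of density $1$ at infinity, the isoperimetric set is unique and has a smooth, strictly volume preserving stable boundary.

We give a short proof of their theorem. If it failed, then the distance from one isoperimetric boundary to another, or the first eigenfunction of the stability form, would converge after normalization to an eigenfunction with eigenvalue $n-1$ on the cross-section of a blow-down. This is excluded by Obata's theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note concerns isoperimetric sets of large volume in a smooth, complete, connected Riemannian manifold $(M^n,g)$, $n\ge2$, with $\ric\ge0$. We fix $p\in M$ and require that
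\begin{equation}\label{eq:EVG}
\theta:=\lim_{R\to\infty}\frac{\vol(B_R(p))}{\omega_nR^n}>0\,,
\end{equation}
where $\omega_n$ is the measure of the Euclidean unit ball, and that
\begin{equation}\label{eq:QCD}
\sup_{x\in M}\,\dist^2(x,p)\,|\riem(x)|<\infty\,.
\end{equation}
For a closed hypersurface $\Sigma\subset M$ with unit normal $\nu$ and second fundamental form $\sff$ we set
\[
q:=|\sff|^2+\ric(\nu,\nu)\,,\qquad
\lambda(\Sigma):=\min\left\{\int_\Sigma\left(|\nabla f|^2-qf^2\right)\ :\ \int_\Sigma f=0\,,\ \int_\Sigma f^2=1\right\}.
\]
Smooth isoperimetric boundaries satisfy $\lambda(\Sigma)\ge0$. A constant mean curvature hypersurface is \emph{strictly volume preserving stable} when $\lambda(\Sigma)>0$.

Our purpose is to give a short proof of the following result of Antonelli, Pozzetta and Semola \cite[Theorems 1.1 and 3.1]{APS}.

\begin{thm}\label{thm:main}
Suppose that $(M^n,g)$ is complete, has $\ric\ge0$, satisfies \eqref{eq:EVG} and \eqref{eq:QCD}, and is not isometric to $\R^n$. Then there are $\eps_M>0$ and a Borel set $\mathcal G\subset(0,\infty)$ with
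\begin{equation}\label{eq:density}
\lim_{R\to\infty}\frac{\mathcal L^1(\mathcal G\cap(R,2R))}{R}=1
\end{equation}
such that, for every $V\in\mathcal G$, exactly one isoperimetric set $E_V\subset M$ has volume $V$. Its boundary is smooth, has constant mean curvature, and satisfies $\lambda(\partial E_V)\ge\eps_MV^{-2/n}$.
\end{thm}

The hypotheses of Theorem~\ref{thm:main} are in force throughout. They imply $\theta<1$, by the rigidity in the Bishop--Gromov inequality.

A selection of volumes is unavoidable, since uniqueness and strict stability can both fail on a diverging sequence of intervals \cite[Theorem 1.2]{APS}. Uniqueness for all large volumes is known under stronger asymptotic conditions. We refer to \cite{EM} for asymptotically Schwarzschild manifolds, and to Chodosh, Eichmair and Volkmann \cite{CEV} for manifolds that are $C^{2,\alpha}$-asymptotic to a suitable cone, where the implicit function theorem is available. Under \eqref{eq:QCD} the convergence to a blow-down is only $C^{1,\alpha}$, and the term $\ric(\nu,\nu)$ need not pass to the limit.

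\subsection*{One equation for uniqueness and strict stability}
Let $\Sigma$ and $\Sigma'$ bound two isoperimetric sets of the same large volume, at which the isoperimetric profile is differentiable. Rescale so that both have mean curvature $n-1$. Let $\rho$ be the signed distance from $\Sigma$. The proof rests on viewing $\rho$ as a function $w$ on the \emph{other} hypersurface $\Sigma'$, where
\begin{equation}\label{eq:intro}
\Delta_{\Sigma'}w=\Delta\rho-(n-1)+O(|\nabla w|^2)\,.
\end{equation}
For the unit sphere of a cone, $\Delta\rho-(n-1)=-(n-1)\rho+O(\rho^2)$. For most volumes the same expansion holds in $M$ up to a small error in $L^1$. The reason is that the areas of the hypersurfaces parallel to $\Sigma$ are pinched between the isoperimetric profile and the Heintze--Karcher bound. Hence $f=w/\|w\|_{L^2}$ nearly solves
\begin{equation}\label{eq:eigen}
\Delta f+(n-1)f=0\,.
\end{equation}
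If $\lambda(\Sigma)$ is close to $0$, then the function realizing it nearly solves \eqref{eq:eigen} as well. Both possibilities are ruled out at once, because \eqref{eq:eigen} has no nontrivial solution on the cross-section of a blow-down.

\subsection*{Comparison with the original proof}
Several ideas are taken from \cite{APS}: selecting volumes with the maximal function of the second derivative of a power of the profile, testing the profile with parallel sets, working with $\Delta\rho$, and applying Obata's theorem to the cross-sections (for the last, see also \cite{CEV}). Proposition~\ref{prop:lap} below plays the role of \cite[Propositions 3.4 and 4.4]{APS}, and our proof of strict stability is a variant of theirs. Producing a Jacobi field from two nearby hypersurfaces is a classical device, see for instance \cite{Sharp}.

The main change is in the proof of uniqueness. In \cite{APS} it is deduced from strict stability through second order expansions of volume and perimeter. The errors are controlled by a Moser iteration for the mean curvature equation in Fermi coordinates. Here all of this is replaced by \eqref{eq:intro}, one integration by parts, and Rellich's theorem.

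There are two further simplifications. The pinching of the parallel hypersurfaces is a direct computation, with no appeal to the convergence of Laplacians on varying metric measure spaces. Moreover, large isoperimetric sets are located through their inradius, by an argument modelled on \cite[Appendix C]{Gromov} and on the rigidity proof in \cite{APPS2}. Thus the compactness and $\eps$-regularity theorems for such sets in $\RCD$ spaces are not needed. No result of \cite{APS} is used in the proofs.

\section{Good volumes and rescaled isoperimetric sets}\label{sec:setup}

In this section we list the background results, choose the set of volumes, and state the three facts from which Theorem~\ref{thm:main} follows. We write $|E|$ for the volume and $P(E)$ for the perimeter, and we set
\[
I(v):=\inf\{P(E):|E|=v\}\,,\qquad J:=I^{\frac n{n-1}}\,.
\]

\subsection{Background}\label{sec:background}
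\emph{Blow-downs.} Let $\ell_i\to\infty$ and $g_i:=\ell_i^{-2}g$, with distance $\dist_i$. A subsequence of $(M,g_i,p)$ converges in the pointed measured Gromov--Hausdorff sense to a metric cone $C(N)$ with vertex $o$, and $\haus^n(B_s(o))=\theta\omega_ns^n$ for all $s>0$ \cite{CC96,CC97}. By \cite{CGT}, \eqref{eq:EVG} and \eqref{eq:QCD} give
\begin{equation}\label{eq:inj}
\inj(x)\ge c\,\dist(x,p)\qquad\text{for some $c>0$ and all $x\in M$}\,.
\end{equation}
Hence, away from $o$, the metrics subconverge in $C^{1,\alpha}$ to a $C^{1,\alpha}$ metric $g_\infty$ \cite[Chapter 11]{Petersen}. The distance $r$ from $o$ solves $\Delta r^2=2n$, so it is $C^{2,\alpha}$ away from $o$. Thus $N=\{r=1\}$ is a closed $C^2$ hypersurface of area $n\theta\omega_n$. For large $i$ we identify $A:=\{1/4<r<4\}$ with an open subset of $M$ containing $\{1/2\le\dist_i(p,\cdot)\le2\}$, in such a way that $g_i\to g_\infty$ in $C^{1,\alpha}$ and $\dist_i(p,\cdot)\to r$ uniformly on $A$.

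\smallskip
\emph{Isoperimetric sets.} By \eqref{eq:QCD} and \eqref{eq:inj}, every pointed limit of $M$ at infinity is $\R^n$. Therefore isoperimetric sets exist for all volumes \cite[Theorem 1.1]{MN}, and they are bounded \cite[Theorem 3]{Nardulli}. We identify sets that differ by a null set, and use the open representative whose boundary is the support of the perimeter measure. Outside a closed singular set of dimension at most $n-8$, this boundary is smooth with constant mean curvature $H$ \cite{Morgan}. By the first variation formula, $H=I'(V)$ whenever $I$ is differentiable at the enclosed volume $V$.

\smallskip
\emph{The profile.} The function $J$ is concave \cite[Theorem 1.1]{APPS1}, and
\begin{equation}\label{eq:asympt}
\lim_{v\to\infty}I(v)\,v^{-\frac{n-1}n}=n(\theta\omega_n)^{\frac1n}
\end{equation}
by \cite[Corollary 3.6]{ABFP}. It follows that $I$ and $J$ are both concave and nondecreasing, that $I(v)\ge n(\theta\omega_n)^{1/n}v^{(n-1)/n}$ for all $v$, and that $vJ'_+(v)/J(v)\to1$ as $v\to\infty$.

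\subsection{Choice of the volumes}

\begin{lemma}\label{lem:good}
There are a Borel set $\mathcal G_0\subset(0,\infty)$ satisfying \eqref{eq:density} and a function $\eta\ge0$, with $\eta(V)\to0$ as $V\to\infty$, such that $J$ is differentiable at every $V\in\mathcal G_0$ and
\begin{equation}\label{eq:good}
J(V+h)\ge J(V)+J'(V)\,h-\eta(V)\,\frac{h^2}V\qquad\text{for }|h|\le V/2\,.
\end{equation}
\end{lemma}

\begin{proof}
Since $J$ is concave and nondecreasing, $\mu:=-J''$ is a nonnegative measure which is finite on $(a,\infty)$ for every $a>0$. Put $\eta(V):=\mu((V/4,\infty))^{1/2}$ and
\[
\mathcal G_0:=\left\{V>0\ :\ \mu((V-h,V+h))\le\eta(V)\,h/V\ \text{ for all }0<h\le V/2\right\}.
\]
This set is Borel, as it suffices to test rational values of $h/V$. If $V\in\mathcal G_0$, then $\mu(\{V\})=0$, so $J'(V)$ exists, and \eqref{eq:good} follows by integration.

Let $R>0$ and $\tau:=\mu((R/2,\infty))$. At every point of $(R,2R)\setminus\mathcal G_0$, the maximal function of the restriction of $\mu$ to $(R/2,\infty)$ exceeds $\sqrt\tau/(4R)$. If $\tau=0$ there are no such points. Otherwise the Hardy--Littlewood inequality gives $\mathcal L^1((R,2R)\setminus\mathcal G_0)\le12R\sqrt\tau$. Since $\tau\to0$ as $R\to\infty$, \eqref{eq:density} holds.
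\end{proof}

\subsection{Three intermediate statements}\label{sec:rescale}
Let $V_i\in\mathcal G_0$ with $V_i\to\infty$, and let $E_i$ be an isoperimetric set of volume $V_i$. Put $\eta_i:=\eta(V_i)$. By the properties of the profile,
\begin{equation}\label{eq:scale}
\ell_i:=\frac{n-1}{I'(V_i)}\sim\frac{nV_i}{I(V_i)}\sim\left(\frac{V_i}{\theta\omega_n}\right)^{\frac1n}.
\end{equation}
We pass to a subsequence along which $g_i=\ell_i^{-2}g$ converges as in Section~\ref{sec:background}, and we compute all quantities attached to $E_i$ in the metric $g_i$. Then $\Sigma_i:=\partial E_i$ has mean curvature exactly $n-1$, and
\begin{equation}\label{eq:normalized}
|E_i|\to\theta\omega_n\,,\qquad P(E_i)\to n\theta\omega_n\,.
\end{equation}
Let $\nu_i$ be the outer unit normal, and let $\rho_i$ be the signed distance from $\Sigma_i$, negative in $E_i$. Assertions about such a sequence are meant for large $i$. The letters $c,C$ denote positive constants independent of $i$ and of the parameters $s,t,K$ used below.

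The first statement is a matter of standard regularity theory. It is proved in Appendix~\ref{app}.

\begin{prop}\label{prop:reg}
In the setting above the following hold.
\begin{enumerate}
\item[(i)] $\Sigma_i$ is smooth, and there are $C^1$ diffeomorphisms $\Psi_i:N\to\Sigma_i$ converging in $C^1$ to the inclusion $N\subset A$. Moreover $\sup_{\Sigma_i}|\nu_i-\nabla r|\to0$.
\item[(ii)] There is $t_0\in(0,1/4)$, independent of $i$, such that $(t,x)\mapsto\exp_x(t\nu_i(x))$ is a diffeomorphism from $(-t_0,t_0)\times\Sigma_i$ onto $U_i:=\{|\rho_i|<t_0\}$. Its inverse is $(\rho_i,\pi_i)$, where $\pi_i$ is the nearest point projection, and $|\nabla^2\rho_i|+|\riem|\le C$ on $U_i$.
\end{enumerate}
\end{prop}

The second statement is the only place where \eqref{eq:good} is used. It is proved in Section~\ref{sec:lap}.

\begin{prop}\label{prop:lap}
Up to decreasing $t_0$, for every $t\in(0,t_0/2)$ there is a continuous function $k_{i,t}\ge0$ on $\Sigma_i$ with $\int_{\Sigma_i}k_{i,t}\le C(\eta_i+t)$ such that
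\begin{equation}\label{eq:fine}
|\Delta\rho_i-(n-1)(1-\rho_i)|\le C\left(t\,k_{i,t}\circ\pi_i+\frac{\rho_i^2}t\right)\qquad\text{on }U_i\,.
\end{equation}
Furthermore $|\Delta\rho_i-(n-1)|\le C|\rho_i|$ on $U_i$, and $q_i:=|\sff_{\Sigma_i}|^2+\ric(\nu_i,\nu_i)$ satisfies
\begin{equation}\label{eq:q}
\int_{\Sigma_i}|q_i-(n-1)|\le C\eta_i\,.
\end{equation}
\end{prop}

The third statement supplies the contradiction. It is proved at the end of Section~\ref{sec:stab}.

\begin{lemma}\label{lem:noeigen}
There is no sequence of functions $f_i\in C^\infty(\Sigma_i)$ such that
\begin{equation}\label{eq:approx}
\|f_i\|_{L^2}=1\,,\qquad\|\nabla f_i\|_{L^2}\le C\,,\qquad\|\Delta_{\Sigma_i}f_i+(n-1)f_i\|_{L^1}\to0\,.
\end{equation}
\end{lemma}

\section{Strict stability for good volumes}\label{sec:stab}

We begin with the part of Theorem~\ref{thm:main} that involves a single isoperimetric set.

\begin{thm}\label{thm:stab}
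There are $V_*,\eps_M>0$ such that every isoperimetric set $E\subset M$ of volume $V\in\mathcal G_0\cap(V_*,\infty)$ has smooth boundary and satisfies $\lambda(\partial E)\ge\eps_MV^{-2/n}$.
\end{thm}

\begin{proof}
Suppose not. Then there is a sequence as in Section~\ref{sec:rescale} for which, by Proposition~\ref{prop:reg} and \eqref{eq:scale}, $\Sigma_i$ is smooth and $\lambda_i:=\lambda(\Sigma_i)\to0$ in the rescaled metrics. Let $f_i$ realize $\lambda_i$. The functions $q_i$ are uniformly bounded by Proposition~\ref{prop:reg}(ii), so $\|\nabla f_i\|_{L^2}\le C$. For some constant $c_i$, the Euler--Lagrange equation reads
\[
\Delta_{\Sigma_i}f_i+(n-1)f_i=c_i-e_i\,,\qquad e_i:=\big(q_i-(n-1)+\lambda_i\big)f_i\,.
\]
By \eqref{eq:q} and the bound on $q_i$ we have $\|q_i-(n-1)\|_{L^2}\to0$, hence $\|e_i\|_{L^1}\to0$. Integrating the equation gives $c_iP(E_i)=\int_{\Sigma_i}e_i\to0$. Thus \eqref{eq:approx} holds, against Lemma~\ref{lem:noeigen}.
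\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:noeigen}]
Assume \eqref{eq:approx}. The metrics $\Psi_i^*g_i$ converge uniformly to the metric of $N$. By Rellich's theorem, a subsequence of $f_i\circ\Psi_i$ converges weakly in $W^{1,2}(N)$ and strongly in $L^2(N)$ to a function $f$ with $\|f\|_{L^2}=1$. Testing the last condition in \eqref{eq:approx} with $\zeta\circ\Psi_i^{-1}$ gives
\[
\int_N\langle\nabla f,\nabla\zeta\rangle=(n-1)\int_Nf\zeta\qquad\text{for all }\zeta\in C^1(N)\,.
\]
So $n-1$ is an eigenvalue of $-\Delta_N$.

If $n=2$ this is impossible, since $N$ is a closed one-dimensional manifold of length $2\pi\theta<2\pi$. If $n\ge3$, then $N$ is the cross-section of an $\RCD^*(0,n)$ cone, hence an $\RCD^*(n-2,n-1)$ space \cite{KettererCones}. By Ketterer's version of Obata's theorem \cite[Theorem 1.1]{KettererObata}, such a space has $n-1$ as an eigenvalue only if its diameter is $\pi$. In that case $C(N)$ contains a line, and the splitting theorem \cite{CC96} provides an isometry of $C(N)$ that moves $o$. But the volume density is $\theta<1$ at $o$ and $1$ at all other points, a contradiction.
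\end{proof}

\section{Uniqueness for good volumes}\label{sec:unique}

We now turn to uniqueness. Since isoperimetric sets exist for all volumes, Lemma~\ref{lem:good}, Theorem~\ref{thm:stab} and the next result give Theorem~\ref{thm:main} with $\mathcal G:=\mathcal G_0\cap(\max\{V_*,V^*\},\infty)$.

\begin{thm}\label{thm:unique}
There is $V^*>0$ such that, for every $V\in\mathcal G_0\cap(V^*,\infty)$, any two isoperimetric sets of volume $V$ coincide.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:unique} given Propositions~\ref{prop:reg} and~\ref{prop:lap}}
Suppose that $E_i\ne E_i'$ are isoperimetric sets of the same volume $V_i\in\mathcal G_0$, with $V_i\to\infty$. The scale $\ell_i$ depends only on $V_i$, so Section~\ref{sec:rescale} applies to both sequences with the same metrics $g_i$. In particular $\Sigma_i':=\partial E_i'$ also has mean curvature $n-1$. Let $\nu_i'$ be its outer normal. By Proposition~\ref{prop:reg}, $\Sigma_i'\subset U_i$, and we can define on $\Sigma_i'$ the smooth functions
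\[
w_i:=\rho_i|_{\Sigma_i'}\,,\qquad a_i:=\langle\nabla\rho_i,\nu_i'\rangle\,.
\]
We put $\delta_i:=\|w_i\|_{L^2(\Sigma_i')}$, and we shall prove that $w_i/\delta_i$ satisfies \eqref{eq:approx} on $\Sigma_i'$.

\medskip
\textbf{Step 1.} \emph{Position of $\Sigma_i'$.} Both hypersurfaces converge to $N$, so $\|w_i\|_\infty\to0$ and $\delta_i\to0$. For $y\in\Sigma_i'$, the vector $\nabla\rho_i(y)$ is the velocity at time $w_i(y)$ of the geodesic with initial velocity $\nu_i(\pi_i(y))$. The Christoffel symbols of $g_i$ are uniformly bounded in a fixed finite atlas near $N$, and both $\nu_i$ and $\nu_i'$ approach $\nabla r$. Hence $a_i\to1$ uniformly, and we may assume $a_i\ge1/2$.

It follows that a fibre of $\pi_i$, oriented by $\nabla\rho_i$, leaves $E_i'$ transversally whenever it meets $\Sigma_i'$. So it meets $\Sigma_i'$ at most once, and $\pi_i:\Sigma_i'\to\Sigma_i$ is injective. The Jacobian of this map is at least $c\,a_i$, because $|\nabla^2\rho_i|\le C$. Therefore
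\begin{equation}\label{eq:transfer}
\int_{\Sigma_i'}k_{i,t}\circ\pi_i\le C\int_{\Sigma_i}k_{i,t}\le C(\eta_i+t)\,.
\end{equation}
Finally, $\delta_i>0$. Otherwise $\Sigma_i'\subset\Sigma_i$, and equality holds because the areas agree. The outer normals agree too, since $a_i>0$, and so $E_i=E_i'$.

\medskip
\textbf{Step 2.} \emph{The equation for $w_i$.} The formula for the Laplacian of a restriction gives
\[
\Delta_{\Sigma_i'}w_i=\Delta\rho_i-\nabla^2\rho_i(\nu_i',\nu_i')-(n-1)a_i\,.
\]
Since $|\nabla\rho_i|=1$, the gradient of $w_i$ along $\Sigma_i'$ satisfies
\[
|\nabla w_i|^2=1-a_i^2=|\nu_i'-a_i\nabla\rho_i|^2\,.
\]
Hence $0\le1-a_i\le|\nabla w_i|^2$. As $\nabla^2\rho_i(\nabla\rho_i,\cdot)=0$, we also get $|\nabla^2\rho_i(\nu_i',\nu_i')|\le C|\nabla w_i|^2$. Thus
\begin{equation}\label{eq:key}
\big|\Delta_{\Sigma_i'}w_i-\big(\Delta\rho_i-(n-1)\big)\big|\le C|\nabla w_i|^2\,.
\end{equation}
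Recalling that $|\Delta\rho_i-(n-1)|\le C|\rho_i|$, we obtain
\[
\int_{\Sigma_i'}|\nabla w_i|^2=-\int_{\Sigma_i'}w_i\,\Delta_{\Sigma_i'}w_i\le C\delta_i^2+C\|w_i\|_\infty\int_{\Sigma_i'}|\nabla w_i|^2\,.
\]
The last term can be absorbed, so
\begin{equation}\label{eq:energy}
\|\nabla w_i\|_{L^2}\le C\delta_i\,.
\end{equation}

\medskip
\textbf{Step 3.} \emph{Conclusion.} Add \eqref{eq:key} and \eqref{eq:fine}, and integrate over $\Sigma_i'$. By \eqref{eq:transfer} and \eqref{eq:energy},
\[
\|\Delta_{\Sigma_i'}w_i+(n-1)w_i\|_{L^1}\le C\left(\delta_i^2+t(\eta_i+t)+\frac{\delta_i^2}t\right)\qquad\text{for all }t\in(0,t_0/2)\,.
\]
Fix $K>1$ and take $t=K\delta_i$, which is admissible for large $i$. Then $f_i:=w_i/\delta_i$ satisfies
\[
\|\Delta_{\Sigma_i'}f_i+(n-1)f_i\|_{L^1}\le C\left(\delta_i+K\eta_i+K^2\delta_i+\frac1K\right).
\]
Letting first $i\to\infty$ and then $K\to\infty$ shows that the left-hand side tends to $0$. Together with \eqref{eq:energy}, this contradicts Lemma~\ref{lem:noeigen} for the sequence $E_i'$. \qed

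\subsection{Proof of Proposition~\ref{prop:lap}}\label{sec:lap}
We omit the index $i$. Write the Jacobian of the map $\Sigma\ni x\mapsto\exp_x(s\nu(x))$ as $\varphi(s,x)^{n-1}$, and let primes on $\varphi$ denote derivatives in $s$. Then $\Delta\rho=(n-1)\varphi'/\varphi$, and the traced Riccati equation becomes
\begin{equation}\label{eq:riccati}
-(n-1)\frac{\varphi''}\varphi=|\nabla^2\rho|^2-\frac{(\Delta\rho)^2}{n-1}+\ric(\nabla\rho,\nabla\rho)\,,\qquad\varphi(0,\cdot)=\varphi'(0,\cdot)=1\,.
\end{equation}
The right-hand side is nonnegative by the Cauchy--Schwarz inequality, and it is bounded by Proposition~\ref{prop:reg}(ii). After decreasing $t_0$ we therefore have, for $|s|<t_0$,
\begin{equation}\label{eq:phi}
-C\le\varphi''\le0\,,\qquad\tfrac12\le1+s-Cs^2\le\varphi\le1+s\,.
\end{equation}
In particular $|\Delta\rho-(n-1)|\le C|\rho|$. We define
\[
k_t(x):=\frac1t\int_{-t}^t|\varphi''(s,x)|\de s\,.
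\]
If $|s|\le t$, then $|\varphi'-1|\le tk_t$. If $|s|>t$, then $|\varphi'-1|\le C|s|\le Cs^2/t$. Since $1/\varphi=1-s+O(s^2)$, this proves \eqref{eq:fine}.

It remains to bound the integral of $k_t$. Let $P:=P(E)$ and $E^s:=\{\rho<s\}$, and let $J$ now refer to the rescaled metric. Then $J(|E|)=P^{\frac n{n-1}}$ and $J'(|E|)=nP^{\frac1{n-1}}$, because the mean curvature is $n-1$. By \eqref{eq:phi},
\[
h:=|E^s|-|E|=P\,\frac{(1+s)^n-1}n+O(|s|^3)\,,
\]
and $|h|\le|E|/2$ if $t_0$ is small. Inequality \eqref{eq:good} is scale invariant, so it yields
\[
P(E^s)^{\frac n{n-1}}\ge J(|E|+h)\ge P^{\frac n{n-1}}(1+s)^n-C(\eta+|s|)s^2\,.
\]
Here $P(E^s)=\int_\Sigma\varphi(s,\cdot)^{n-1}$, and this quantity and $P$ lie between two positive constants. Hence
\[
\int_\Sigma\left((1+s)^{n-1}-\varphi(s,\cdot)^{n-1}\right)\le C(\eta+|s|)s^2\,.
\]
Since $0<\varphi\le1+s$, the integrand is at least $(1+s)^{n-2}(1+s-\varphi)$. We conclude that
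\[
\int_\Sigma\big(1+s-\varphi(s,\cdot)\big)\le C(\eta+|s|)s^2\,.
\]
Add these inequalities for $s=2t$ and $s=-2t$. By Taylor's formula and $\varphi''\le0$,
\[
2-\varphi(2t,x)-\varphi(-2t,x)=\int_{-2t}^{2t}(2t-|s|)\,|\varphi''(s,x)|\de s\ge t^2k_t(x)\,,
\]
and so $\int_\Sigma k_t\le C(\eta+t)$. Finally, \eqref{eq:riccati} shows that $(n-1)|\varphi''(0,\cdot)|=|q-(n-1)|$. Letting $t\to0$ with $i$ fixed gives \eqref{eq:q}. \qed

\appendix

\section{Regularity and reach of large isoperimetric boundaries}\label{app}

Here we prove Proposition~\ref{prop:reg}. The tool is the small excess regularity theorem for almost minimizers of elliptic integrands in $\R^n$ \cite{DS}. The form below is contained in \cite[Theorem 9.2]{Simmons}, applied to the integrand $\big(\det\bar g\;\bar g^{jk}\nu_j\nu_k\big)^{1/2}$. We denote by $\mathbb B_s$ the Euclidean ball of radius $s$ centered at $0$.

\begin{thm}\label{thm:epsreg}
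Given $n\ge2$ and $L\ge1$, there are $\eps_0,\sigma,\beta\in(0,1)$ and $C_0>0$ with the following property. Let $\bar g$ be a Riemannian metric on $\mathbb B_s$ with $L$-Lipschitz coefficients and $\bar g_{jk}(0)=\delta_{jk}$. Let $F$ be a set of finite perimeter, with $0$ in the support of its perimeter measure, such that
\[
P_{\bar g}(F,\mathbb B_s)\le P_{\bar g}(G,\mathbb B_s)+L\vol_{\bar g}(F\triangle G)\qquad\text{whenever }F\triangle G\Subset\mathbb B_s\,.
\]
Assume that, with respect to the Euclidean metric,
\begin{equation}\label{eq:excess}
s+s^{1-n}\int_{\partial^*F\cap\mathbb B_s}|\nu_F-e_n|^2\de\haus^{n-1}\le\eps_0\,.
\end{equation}
Then, in the cylinder $\{|x'|<\sigma s,\ |x_n|<\sigma s\}$, the set $F$ is the subgraph of a function $u(x')$ with $|Du|\le1$ and $[Du]_{C^{0,\beta}}\le C_0s^{-\beta}$.
\end{thm}

\begin{proof}[Proof of Proposition~\ref{prop:reg}]
Since $I$ is concave and nondecreasing, $I(W)\ge I(V)\min\{1,W/V\}$ for all $V,W>0$. As $P(E_i)/|E_i|\to n$, it follows that
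\begin{equation}\label{eq:almostmin}
P(E_i)\le P(G)+(n+1)\,|E_i\triangle G|\qquad\text{for every $G\subset M$ of finite volume}\,.
\end{equation}

\medskip
\textbf{Step 1.} \emph{We claim that $B_{1-o(1)}(p)\subset E_i\subset B_{1+o(1)}(p)$ in the metric $g_i$.}

Let $B_{R_i}(x_i)$ be a largest ball contained in $E_i$. A point of $\Sigma_i$ which is nearest to some point of $E_i$ is regular, because its tangent cone lies in a half-space. So the Heintze--Karcher comparison applies \cite{HK}, \cite[Appendix C]{Gromov}. For mean curvature $n-1$ it states that $R_i\le1$ and
\begin{equation}\label{eq:HK}
\big|\{x\in E_i:\dist_i(x,\Sigma_i)>b\}\big|\le P(E_i)\int_b^{R_i}(1-t)^{n-1}\de t\qquad\text{for }0\le b\le R_i\,.
\end{equation}
For $b=0$ this reads $n|E_i|/P(E_i)\le1-(1-R_i)^n$, so $R_i\to1$ by \eqref{eq:normalized}. For $b=R_i-s$, with $s\in(0,1)$ fixed, it gives
\[
\limsup_{i\to\infty}|B_s(x_i)|\le\theta\omega_ns^n\,.
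\]
Suppose that $\dist_i(x_i,p)$ stays away from $0$ along a subsequence. Then \eqref{eq:QCD}, \eqref{eq:inj} and G\"unther's volume comparison give $|B_s(x_i)|\ge\frac{1+\theta}2\omega_ns^n$ for a small fixed $s$. This is impossible since $\theta<1$. Hence $\dist_i(x_i,p)\to0$, and the first inclusion follows.

By the Bishop--Gromov inequality $|B_s(p)|\ge\theta\omega_ns^n$ for all $s$, so the first inclusion and \eqref{eq:normalized} imply $|E_i\setminus B_1(p)|\to0$. For $x\in E_i$ put $m(s):=|E_i\cap B_s(x)|\le\omega_ns^n$. The lower bound on $I$, and \eqref{eq:almostmin} with $G=E_i\setminus B_s(x)$, give
\[
c\,m(s)^{\frac{n-1}n}\le P(E_i\cap B_s(x))\le2m'(s)+(n+1)\,m(s)\qquad\text{for a.e. }s>0\,.
\]
Integrating, we find $m(s)\ge cs^n$ for $s\le c$. Since $|E_i\setminus B_1(p)|\to0$, the second inclusion follows.

\medskip
\textbf{Step 2.} \emph{We prove {\rm(i)} and the bound $|\sff_{\Sigma_i}|\le C$.}

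By Step 1, $\Sigma_i\subset\{|r-1|\le o(1)\}\subset A$. Compute for a moment in the metric $g_\infty$. The divergence theorem gives
\[
\int_{\Sigma_i}\langle\nu_i,\nabla r\rangle-\haus^{n-1}(N)=\int_A\big(\chi_{E_i}-\chi_{\{r<1\}}\big)\Delta r\to0\,.
\]
The area of $\Sigma_i$ also tends to $n\theta\omega_n=\haus^{n-1}(N)$, by \eqref{eq:normalized}. Therefore
\begin{equation}\label{eq:tilt}
\int_{\Sigma_i}|\nu_i-\nabla r|^2\to0\,.
\end{equation}

Fix $z\in N$, and a chart centered at $z$ in which $g_\infty(0)$ is Euclidean and $\nabla r(0)=e_n$. By Step 1 there are points $z_i\in\Sigma_i$ converging to $z$. After composing the chart with affine maps that tend to the identity, we may assume that $z_i=0$ and that $g_i(0)$ is Euclidean. On $\mathbb B_s$ we have $|\nabla r-e_n|\le Cs+o(1)$, and $P(E_i,\mathbb B_s)\le Cs^{n-1}$ by \eqref{eq:almostmin}. So, by \eqref{eq:tilt}, the left-hand side of \eqref{eq:excess} for $F=E_i$ is at most $s+Cs^2+o(1)$ as $i\to\infty$. Thus Theorem~\ref{thm:epsreg} applies with a small $s$ independent of $i$. In a cylinder of fixed size, $E_i$ is then the subgraph of a function $u_i$, and the $u_i$ are bounded in $C^{1,\beta}$.

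By elliptic regularity $\Sigma_i$ is smooth there. The mean curvature equation has the form $a^{jk}\partial_{jk}u_i=b$, with $a^{jk}$ uniformly elliptic. Its coefficients are smooth functions of $Du_i$ and of the values of $g_i$ and $\partial g_i$ on the graph, so they are bounded in a H\"older norm. The interior Schauder estimates then bound $u_i$ in $C^2$ on the cylinder of half the radius. Consequently $|\sff_{\Sigma_i}|\le C$ there, and the graphs, which converge uniformly to $N$, converge in $C^1$.

Finitely many of these smaller cylinders cover a neighborhood of $N$, and hence all of $\Sigma_i$. Following the flow lines of a fixed smooth vector field transverse to $N$ defines the maps $\Psi_i$, and (i) is proved.

\medskip
\textbf{Step 3.} \emph{We prove {\rm(ii)}.} Bounds of this kind on the reach are well known; see \cite[Appendix B]{APS} for a different argument, due to Petrunin.

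By \eqref{eq:QCD} and \eqref{eq:inj}, on $\{\dist_i(p,\cdot)\ge1/2\}$ the curvature is uniformly bounded and the injectivity radius is uniformly positive. Let $x\in\Sigma_i$, $|t|<t_0$ and $y:=\exp_x(t\nu_i(x))$. Suppose that $x'\in\Sigma_i$ satisfies $\dist_i(y,x')\le|t|$, so that $\dist_i(x,x')\le2t_0$. If $t_0$ is small, the graphical description of Step 2 shows that $x$ is joined to $x'$ by a unit speed geodesic $\gamma$ of $\Sigma_i$ of length at most $Ct_0$. By Hessian comparison and $|\sff_{\Sigma_i}|\le C$, for small $t_0$ the function $\psi:=\frac12\dist_i^2(y,\gamma(\cdot))$ is smooth and satisfies
\[
\psi(0)=\tfrac12t^2\,,\qquad\psi'(0)=0\,,\qquad\psi''\ge\tfrac12-Ct_0>0\,.
\]
This forces $x'=x$. So $x$ is the unique point of $\Sigma_i$ nearest to $y$, and $\rho_i(y)=t$.

Thus the normal exponential map is a bijection from $(-t_0,t_0)\times\Sigma_i$ onto $U_i$. The normal geodesics minimize the distance to $\Sigma_i$ throughout this open interval, so they have no focal points in it, and the map is a diffeomorphism. Finally, along these geodesics $S:=\nabla^2\rho_i$ solves the Riccati equation $S'+S^2+\riem(\cdot,\nabla\rho_i)\nabla\rho_i=0$ with $|S(0)|\le C$. Hence $|S|\le C$ on $U_i$, after decreasing $t_0$ once more.
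\end{proof}

\begin{thebibliography}{99}

\bibitem{ABFP} G. Antonelli, E. Bru\`e, M. Fogagnolo, M. Pozzetta, \emph{On the existence of isoperimetric regions in manifolds with nonnegative Ricci curvature and Euclidean volume growth}, Calc. Var. Partial Differential Equations 61 (2022), Paper No. 77.

\bibitem{APPS2} G. Antonelli, E. Pasqualetto, M. Pozzetta, D. Semola, \emph{Asymptotic isoperimetry on non collapsed spaces with lower Ricci bounds}, Math. Ann. 389 (2024); arXiv:2208.03739.

\bibitem{APPS1} G. Antonelli, E. Pasqualetto, M. Pozzetta, D. Semola, \emph{Sharp isoperimetric comparison on non-collapsed spaces with lower Ricci bounds}, Ann. Sci. \'Ec. Norm. Sup\'er. 58 (2025); arXiv:2201.04916.

\bibitem{APS} G. Antonelli, M. Pozzetta, D. Semola, \emph{Uniqueness on average of large isoperimetric sets in noncompact manifolds with nonnegative Ricci curvature}, Comm. Pure Appl. Math. (2025), doi:10.1002/cpa.22252. Numbering as in the June 2024 version of arXiv:2406.07509.

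\bibitem{CC96} J. Cheeger, T. H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996), 189--237.

\bibitem{CC97} J. Cheeger, T. H. Colding, \emph{On the structure of spaces with Ricci curvature bounded below. I}, J. Differential Geom. 46 (1997), 406--480.

\bibitem{CGT} J. Cheeger, M. Gromov, M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982), 15--53.

\bibitem{CEV} O. Chodosh, M. Eichmair, A. Volkmann, \emph{Isoperimetric structure of asymptotically conical manifolds}, J. Differential Geom. 105 (2017), 1--19.

\bibitem{DS} F. Duzaar, K. Steffen, \emph{Optimal interior and boundary regularity for almost minimizers to elliptic variational integrals}, J. Reine Angew. Math. 546 (2002), 73--138.

\bibitem{EM} M. Eichmair, J. Metzger, \emph{Unique isoperimetric foliations of asymptotically flat manifolds in all dimensions}, Invent. Math. 194 (2013), 591--630.

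\bibitem{Gromov} M. Gromov, \emph{Metric structures for Riemannian and non-Riemannian spaces}, Birkh\"auser, 1999.

\bibitem{HK} E. Heintze, H. Karcher, \emph{A general comparison theorem with applications to volume estimates for submanifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. 11 (1978), 451--470.

\bibitem{KettererCones} C. Ketterer, \emph{Cones over metric measure spaces and the maximal diameter theorem}, J. Math. Pures Appl. 103 (2015), 1228--1275.

\bibitem{KettererObata} C. Ketterer, \emph{Obata's rigidity theorem for metric measure spaces}, Anal. Geom. Metr. Spaces 3 (2015), 278--295. Numbering as in arXiv:1410.5210.

\bibitem{MN} A. Mondino, S. Nardulli, \emph{Existence of isoperimetric regions in non-compact Riemannian manifolds under Ricci or scalar curvature conditions}, Comm. Anal. Geom. 24 (2016), 115--138.

\bibitem{Morgan} F. Morgan, \emph{Regularity of isoperimetric hypersurfaces in Riemannian manifolds}, Trans. Amer. Math. Soc. 355 (2003), 5041--5052.

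\bibitem{Nardulli} S. Nardulli, \emph{Generalized existence of isoperimetric regions in non-compact Riemannian manifolds and applications to the isoperimetric profile}, Asian J. Math. 18 (2014), 1--28.

\bibitem{Petersen} P. Petersen, \emph{Riemannian geometry}, 3rd ed., Springer, 2016.

\bibitem{Sharp} B. Sharp, \emph{Compactness of minimal hypersurfaces with bounded index}, J. Differential Geom. 106 (2017), 317--339.

\bibitem{Simmons} D. Simmons, \emph{Regularity of almost-minimizers of H\"older-coefficient surface energies}, Discrete Contin. Dyn. Syst. 42 (2022). Numbering as in arXiv:2008.06150.

\end{thebibliography}

\end{document}
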